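# Passive advection of percolation process: Nonperturbative proof of the turbulent scaling regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed percolation stirred by the incompressible Kraichnan velocity field with exponent $\xi$ is studied at its absorbing-state transition. Loop expansions and truncated flow equations predict that for $d>4-2\xi$ the exponents are of mean-field type, with dynamic exponent $2-\xi$. We prove this for a short-range microscopic model with a large but fixed density of sites, without any expansion in $4-d$ or $\xi$. The result includes the Kolmogorov value $\xi=4/3$ in two and three dimensions. We also prove that these exponents are impossible for $d<4-2\xi$.

## 1 Introduction

Spreading processes far from equilibrium often have a continuous transition between extinction and survival. The generic universality class is directed percolation (DP) [1,2], whose exponents are known to three loops near four dimensions [3]. Many such processes take place in a turbulent fluid, for which the Kraichnan ensemble [4] is the standard model.

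Antonov, Iglovikov and Kapustin [5] introduced DP with Kraichnan advection and found four renormalization group fixed points. Birnšteinová, Hnatič, Lučivjanský, Mižišin and Škultéty [6] obtained the fixed points and their stability regions at two loops. Kalagov and Kecer [7] recently studied the problem with a truncated functional renormalization group. All three works place developed turbulence, $\xi=4/3$ in $d=2,3$, in the region $d>4-2\xi$ of the pure advection fixed point, called FPIII in [6]. Its critical dimensions are
$$\Delta_\psi=d/2,\qquad \Delta_\omega=\Delta_\tau=2-\xi .$$
These predictions rest on formal series or on a truncation. They do not prove that any microscopic process has these exponents.

Without a flow, the lace expansion proves mean-field behavior for spread-out oriented percolation in $d>4$ [8,9], and in lower dimensions for independent Lévy jumps [10]. Those proofs use independent, translation-invariant bonds. A common turbulent flow correlates the bonds at all distances. It is also the only reason to expect mean-field behavior in $d=2,3$, so it cannot be treated as a small perturbation.

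In this paper we prove the FPIII scaling laws throughout $d>4-2\xi$ (Theorem 1) and show that this boundary is sharp (Theorem 2). To our knowledge this is the first proof of critical exponents for DP in a Kraichnan flow. The main new step is that the random growth rate produced by the flow is self-averaging: isotropy and incompressibility remove its linear response to large eddies.

Several tools are borrowed. The expansion in cuts is a block version of the lace expansion [11], and the loop sum plays the role of the triangle condition [12]. Lemma 1 adapts a stopping-time argument of Junk [13]. The upper bound on survival combines the entropy method of Dewan–Muirhead and Hutchcroft [14,15] with a recursion of Kozma and Nachmias [16]. Theorem 2 adapts Sakai's hyperscaling inequality [17].

Section 2 defines the model and its diagrammatic representation. Section 3 carries out the renormalization and derives the scaling laws. Section 4 concludes, and two calculations are given in the appendices.

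## 2 Description of the Model

Let $d\ge2$ be an integer and $0<\xi<2$. Put
$$z=2-\xi,\qquad n=d/z,$$
so that $d>4-2\xi$ means $n>2$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d$, $\xi$ and the amplitude $g>0$ below. We write $\|\cdot\|_j$ for the $L^j$ norm over the flow.

**Velocity field.** We work in the frame of a fluid particle placed at the origin, so no infrared cutoff is needed. The time-integrated velocity $w_t(x)$ is a centered Gaussian field with independent increments in time, and
$$\begin{aligned}
\mathbb E[dw_i(x)\,dw_j(y)]&=[D_{ij}(x)+D_{ij}(y)-D_{ij}(x-y)]\,dt,\\
D_{ij}(x)&=g\int d^dk\,\frac{P_{ij}(k)\,(1-\cos k\cdot x)}{k^{d+\xi}(1+k^2)^3}.
\end{aligned}\tag{1}$$
Here $P_{ij}$ is the transverse projector, and $(1+k^2)^{-3}$ is a viscous cutoff. The equation $dX=dw(X)$ generates volume-preserving diffeomorphisms $\phi_{s,t}$ that fix the origin [18].

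Let $X_t$ be the trajectory through $(s,x)$. By Lévy's characterization of Brownian motion, $\int_s^t[dw(X+\cdot)-dw(X)]$ is a copy of $w$, independent of the flow before time $s$. This Galilean invariance lets us move the starting point of any functional of the flow to the origin.

At large distances $D(x)=D^\infty(x)+o(|x|^\xi)$, with $D^\infty$ homogeneous of degree $\xi$. Moreover $|D(x)|\lesssim|x|^\xi$, and
$$|\nabla^jD(x)|\lesssim_j|x|^{\xi-j}\qquad(j\ge2,\ |x|\ge1).\tag{2}$$
On radial functions $D^\infty_{ij}\partial_i\partial_j$ is a positive multiple of $r^{1-d}\partial_r r^{d-1+\xi}\partial_r$. In the variable $\rho=\mathrm{const}\cdot|r|^z$, with a suitable constant, it becomes
$$\rho\,\partial_\rho^2+n\,\partial_\rho .\tag{3}$$
The process $\phi_{0,t}(r)$ is a martingale with covariance $2D\,dt$. The Burkholder and Young inequalities therefore give
$$\Big\|\sup_{t\le h}|\phi_{0,t}(r)-r|\Big\|_j\lesssim_j h^{1/2}(|r|+h^{1/z})^{\xi/2}.\tag{4}$$

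**Percolation process.** At each integer time, *hosts* form an independent Poisson process of density $N$ in $\mathbb R^d$. Let $q$ be the uniform probability density on the unit ball, and set
$$K_t(x,y)=q\big(y-\phi_{t-1,t}(x)\big).$$
Given the flow and the hosts, a host $x$ at time $t-1$ is joined to a host $y$ at time $t$ by an independent Poisson number of bonds with mean $p_tK_t(x,y)/N$. The model of interest has $p_t\equiv p$. Time-dependent schedules are needed only in the proof.

Add a seed at the origin at time $0$, and let $A_t$ be the set of hosts that it reaches at time $t$. Given the flow and $A_{t-1}$, the set $A_t$ is Poisson with intensity
$$N(1-e^{-p\psi/N})=p\psi-\frac{p^2\psi^2}{2N}+\dots,\qquad \psi=\sum_{x\in A_{t-1}}K_t(x,\cdot).$$
This is a microscopic form of the Langevin equation of [5,6], with the DP charge proportional to $1/N$. Averaging over all randomness, define
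$$m_t=\mathbb E|A_t|,\qquad \theta_t=\mathbb P(A_t\neq\emptyset),\qquad R_t^2=m_t^{-1}\,\mathbb E\sum_{x\in A_t}|x|^2 .$$
Let $m_{s,t}$ be the mean population at time $t$ produced by a seed at time $s$.

We use four standard facts about Poisson processes [19]:

- *Mecke:* the mean of a sum over points is the integral, against the intensity, of the mean with that point added.
- *Harris:* an increasing and a decreasing functional are negatively correlated.
- *Poincaré:* the variance of a functional is at most the integral, against the intensity, of the mean squared change caused by adding a point.
- *Russo:* the derivative of the probability of an increasing event with respect to the logarithm of the intensity is the mean number of pivotal points.

**Diagrammatic representation.** In a fixed flow, write the mean density of hosts reached at $(t,y)$ from $(s,x)$ as $(m_t/m_s)\,\tau_{s,t}(x,y)$. This defines the normalized response function $\tau$. Put
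$$\chi_{s,t}(x)=\int\tau_{s,t}(x,y)\,dy,\qquad \mu_{s,t}=\mathbb E\chi_{s,t}=\frac{m_sm_{s,t}}{m_t},\qquad \hat p_j=\frac{p_jm_{j-1}}{m_j}.$$

Give the bonds independent uniform labels. For each reached host, select the incoming bond with the smallest label among those that come from reached hosts. Following the selected bonds backwards gives a unique path from the seed, the *spine*. Mecke's formula yields
$$\int\tau_{s,t}(x,y)f(y)\,dy=\hat p_{s+1}\cdots\hat p_t\;\mathbf E[\,Wf(\gamma_t)\,].\tag{5}$$
Under $\mathbf E$ the flow is fixed, and $\gamma$ is the Markov chain with kernels $K_j$ started at $x$. The points $\gamma_j$ are added as hosts, and consecutive ones are joined by an additional labelled spine bond.

A *loop* $(i,j)$ is a path from $\gamma_i$ to $\gamma_j$ that uses non-spine bonds and non-spine intermediate hosts. It is a *bypass* if its last bond has a smaller label than the spine bond entering $\gamma_j$. The factor $W$ in (5) is the indicator that there is no bypass. Indeed, a competing parent of $\gamma_j$ can be traced back to the last spine host on its path. We call the average of $\hat p_{s+1}\cdots\hat p_t\,\mathbf E[\,\cdot\,]$ over the flow the *weight*.

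A loop $(i,j)$ *straddles* the time $c$ if $i<c<j$. For a set $S$ of *cut* times, let $W^S$ ignore all bypasses that straddle a time in $S$. Replacing $W$ by $W^S$ in (5) gives the kernel $\tau^S$, with integral $\chi^S$. It is the product of the kernels $\tau$ over the intervals between the cuts. Adding a cut increases the kernel. In particular $m_t\le m_sm_{s,t}$, that is, $\mu_{s,t}\ge1$.

Given the flow and the labelled spine, a loop $(i,j)$ exists with probability $(m_j/m_i)\tau_{i,j}(\gamma_i,\gamma_j)/N$. This event is increasing and $W^S$ is decreasing. Apply Harris's inequality, first to the bonds and then to the hosts, and add cuts at $i$ and $j$:
$$\text{weight}\{W^S=1,\ \text{loop }(i,j)\}\le\frac{m_j}{Nm_i}\Big(\prod\mu\Big)\,\mathbb E\!\int\tau^S_{i,j}(0,y)^2dy .\tag{6}$$
The product runs over the at most $|S|+2$ uncut intervals outside $[i,j]$.

## 3 Renormalization

Until Theorem 2 we assume $n>2$. Fix
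$$c_0=\min\{1,\tfrac{n-2}4\},\quad \kappa=1+c_0,\quad a=2+3c_0,\quad \alpha=\tfrac{c_0}4,\quad \epsilon=\tfrac{\alpha}{100},\quad b=\tfrac{2a}z+3,$$
and an even integer $Q\ge\max\{4b+8,\,30/\epsilon\}$. Note that $a<n$. We consider schedules with
$$p_t\le2,\qquad m_{i,j}\le2\Big(\frac{j+1}{i+1}\Big)^{\kappa}\quad\text{for all } i<j.\tag{7}$$

The proof is a bootstrap. Fix a horizon $T$ and suppose that, for $0\le s\le t\le T$,
$$\mu_{s,t}\le1+\eta,\qquad \mathbb E(M_s-1)_+\le\eta_0,\qquad\text{where } M_s=\max_{s\le t\le T}\chi_{s,t}(0).\tag{8}$$
We shall deduce the same bounds with $\eta/2$ and $\eta_0/2$.

The small numbers $\eta_1,\eta_0,\eta,1/N$ are chosen in this order. Implied constants do not depend on them, on $T$, or on the schedule. Since $m_{j-1,j}=p_j(1-O(1/N))$, assumption (8) gives $\hat p_j\le1+2\eta$.

All estimates below are uniform over subintervals of $[0,T]$. We shift the initial time of such an interval to $0$ and write $\tau_t,\chi_t,\mu_t,M$.

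### Moments and spreading

**Lemma 1.** $\|\chi_t-1\|_4\le\eta_1$.

*Proof.* Put $A=1+\sqrt{\eta_0}$ and $A'=(1+2\eta)A$. By Jensen's and Markov's inequalities, any convex combination of the variables $M_s(x)$, with coefficients determined before time $s$, exceeds $A$ with conditional probability at most $\sqrt{\eta_0}$.

Let $\sigma$ be the first time that $\chi$ exceeds a level $u\ge1$. Then $\chi_\sigma\le(1+2\eta)u$. A cut at $\sigma$ bounds all later values of $\chi$ by $\chi_\sigma$ times such a convex combination. Hence
$$\mathbb P(M>A'u)\le\sqrt{\eta_0}\;\mathbb P(M>u),\qquad\text{so}\qquad \mathbb P(M>A'^{\,j})\le\eta_0^{j/2}.$$
Thus $\|(M-1)_+\|_4\to0$ as $\eta_0,\eta\to0$. Finally $0\le(1-\chi_t)_+\le1$, and its mean is at most $\eta_0$ because $\mu_t\ge1$. ∎

**Lemma 2.** $\sigma_t:=\big(\mathbb E\int\tau_t(0,y)|y|^Qdy\big)^{1/Q}\le C_0t^{1/z}$.

*Proof.* Let $k$ be a large integer, fixed below. For $t\le k^2$ the claim follows from $W\le1$ and (4), with $C_0$ depending on $k$.

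For larger $t$, cut the interval into $k$ pieces of lengths $h\le2t/k$, and divide each kernel by its $\mu$. Together with the flow this defines a Markov chain
$$r_{i+1}=r_i+(\phi(r_i)-r_i)+\omega_i,\qquad r_0=0.$$
By isotropy $\omega_i$ has conditional mean zero, and its $L^Q$ norm is at most $\sigma_h$.

Put $v_i=h^{1/2}(|r_i|+h^{1/z})^{\xi/2}$. The law of the flow in each piece is tilted by $\chi_h/\mu_h$. By Lemma 1, (4) and Cauchy–Schwarz, the increment $\phi(r_i)-r_i$ has conditional $L^Q$ norm $O(v_i)$ and conditional mean $O(\eta_1v_i)$. For $X=\max_i\|r_i\|_Q$, Burkholder's inequality gives
$$X\lesssim\sqrt k\,\max\sigma_h+(\sqrt k+k\eta_1)(t/k)^{1/2}(X+t^{1/z})^{\xi/2}.$$
Take $\eta_1\le k^{-1/2}$ and $(1+\eta)^k\le2$. Young's inequality then gives $\sigma_t\le C_1(\sqrt k\,\max\sigma_h+t^{1/z})$, with $C_1$ independent of $k$. Since $z<2$, we can fix $k$ so that $C_1\sqrt k\,(2/k)^{1/z}\le\frac12$. Induction on $t$ closes for $C_0\ge2C_1$. ∎

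Together with (4), Lemma 2 gives $\mathbb E\int\tau_h(r,y)|y|^Qdy\lesssim(|r|+h^{1/z})^Q$. Iterating,
$$\mathbb E\int\tau_t^S(0,y)|y|^Qdy\le C^{|S|+1}t^{Q/z}.\tag{9}$$

### Two replicas in the same flow

Define
$$\mathcal T_tf(r)=\mathbb E\iint\tau_t(0,x)\,\tau_t(r,y)\,f(y-x)\,dx\,dy .$$
Then $\mathcal T_t1\le2$. For $f\ge0$ we have $\mathcal T_{s+t}f\le\mathcal T_s\mathcal T_tf$, where the two factors refer to consecutive intervals. The right side is exactly the expression with a cut in both replicas. Let
$$V_t(r)=t^{-a}\,G\Big(\frac{\rho\vee1}{t}\Big),\qquad G(x)=e^{-x}+c_G\,x^{-\epsilon}(1+x)^{\epsilon-b},$$
where $c_G>0$ is a small constant.

**Lemma 3.** $\mathcal T_sV_t\le C_2V_{t+s}$ for all integers $t\ge1$ and all subintervals of length $s$.

The proof is in Appendix A. Since $\mathbf 1_{\rho\le\lambda}\lesssim\lambda^aV_\lambda$, the lemma implies
$$\mathcal T_t\mathbf 1_{\rho\le\lambda}(r)\lesssim(\lambda/t)^a\Big(\frac{t}{\rho\vee1}\Big)^\epsilon,\qquad1\le\lambda\le t.\tag{10}$$

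To estimate (6), bound the last step of $\tau^S_t$ by $2K_t$. This step contributes the function $\mathbb E(q*q)(\phi_{0,1}(r))$, which is $\lesssim V_1(r)$ by (4). Applying Lemma 3 between successive cuts gives
$$\mathbb E\int\tau_t^S(0,y)^2dy\le C^{|S|+1}t^{\epsilon-a}.$$
Insert this into (6). For every time $c$ and every $\ell\ge1$ we obtain
$$\sum_{i<c\le j,\ j-i\ge\ell}\text{weight}\{W^S=1,\ \text{loop }(i,j)\}\le C^{|S|+1}N^{-1}\ell^{-c_0}.\tag{11}$$

To check the sum, use unshifted times, $m_j/m_i\le m_{i,j}$, (7), and $a-\epsilon\ge2+2c_0$. The terms with $i+1\ge(j+1)/2$ give at most $C\sum_{L\ge\ell}L^{-1-2c_0}$. The others give at most $C\sum_{j\ge\ell}j^{\kappa-2-2c_0}\sum_i(i+1)^{-\kappa}$. Both are $O(\ell^{-c_0})$.

The difference $\mu_{s,t}-1$ is the weight, on the unshifted interval $[0,t]$, of $W^{\{s\}}-W$. It requires a loop that straddles $s$. So (11) gives
$$\mu_{s,t}\le1+C/N,\tag{12}$$
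which improves the first half of (8).

### Self-averaging

Let $C_3\ge2$ exceed every constant that is raised below to a power given by the number of cuts. These constants all come from Lemmas 1–3. For a time scale $s$ that is a power of two, set $J=\lceil\epsilon\log s/\log C_3\rceil$. Then $C_3^J\lesssim s^\epsilon$.

**Lemma 4.** Let $s/2\le t\le2s$ and $1\le L\le s$. Let $F(x)=\chi^S_{t,t+L}(x)$ with $|S|\le J$. Then
$$\mathbb E\Big(\int\tau_t(0,x)\,[F(x)-\mathbb EF]\,dx\Big)^2\lesssim s^{5\epsilon}(L/s)^{3/2}.$$

The proof is in Appendix B. The exponent $3/2$ exceeds $1$, so the variances of $s/L$ successive blocks have a small sum. A first-order estimate of the effect of large eddies would give only the marginal exponent $1$.

### One renormalization step

Let $s$ be large. Let $\ell$ be the smallest power of two not below $s^{1-\alpha}$, and put $k=s/\ell\asymp s^\alpha$. For a multiple $t$ of $\ell$ in $[3s/4,2s]$, put $c_i=t-i\ell$ and
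$$\Lambda_l=\sum_{S\subset\{c_1,\dots,c_l\}}(-1)^{|S|}\chi_t^S,\qquad
\pi_l(x)=\sum_{S\subset\{c_1,\dots,c_{l-1}\}}(-1)^{|S|}\chi^S_{c_l,t}(x).$$
Then $\Lambda_0=\chi_t$ and $\Lambda_{l-1}-\Lambda_l=\int\tau_{c_l}(0,x)\pi_l(x)\,dx$. Hence
$$\chi_t=\sum_{l=1}^J\big(\mathbb E\pi_l\cdot\chi_{c_l}+e_{t,l}\big)+\Lambda_J,\qquad
e_{t,l}=\int\tau_{c_l}(0,x)[\pi_l(x)-\mathbb E\pi_l]\,dx .\tag{13}$$
The variable $e_{t,l}$ is determined by the flow up to time $t$ and has mean zero given the flow up to $c_l$. Lemma 4 gives $\|e_{t,l}\|_2\lesssim s^{4\epsilon}k^{-3/4}$.

We claim that, for $1\le l\le J$,
$$\mathbb E|\Lambda_l|,\ \mathbb E|\pi_{l+1}|\le2(3\eta)^l+Cs^{-2\alpha}.\tag{14}$$
Both are averages of $\sum_S(-1)^{|S|}W^S$ over subsets of $\mathcal S=\{c_1,\dots,c_l\}$. This sum vanishes unless $W^{\mathcal S}=1$.

Configurations in which a bypass longer than $\ell/2$ straddles a cut contribute at most $C_3^l\ell^{-c_0}\lesssim s^{-2\alpha}$, by (11). In the remaining configurations, let $\zeta_i$ indicate that a bypass inside the window $[c_i-\ell/2,c_i+\ell/2]$ straddles $c_i$. Then $W^S=W^{\mathcal S}\prod_{c_i\notin S}(1-\zeta_i)$, so the alternating sum equals $W^{\mathcal S}\prod_i(-\zeta_i)$.

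Now add cuts at the ends of the windows. The weight factorizes, and the window around a cut $c$ contributes
$$\mu_{c-\ell/2,c}\,\mu_{c,c+\ell/2}-\mu_{c-\ell/2,c+\ell/2}\le3\eta .$$
The two end intervals contribute at most $2$. This proves (14). We take $\eta$ so small that $(3\eta)^J\le s^{-1}$.

Put $X_t=\chi_t/\mu_t$ and $Y_t=X_t-X_{t-\ell}$. Divide (13) by $\mu_t$. Its expectation shows that the coefficients $a_{t,l}=\mathbb E\pi_l\cdot\mu_{c_l}/\mu_t$ sum to $1-\mathbb E\Lambda_J/\mu_t$. Therefore
$$Y_t=-\sum_{i=1}^{J-1}\Big(\sum_{l>i}a_{t,l}\Big)Y_{t-i\ell}+\mu_t^{-1}\sum_{l=1}^Je_{t,l}+r_t,\qquad\|r_t\|_1\lesssim s^{-2\alpha}.$$
By (14), $\sum_i\sup_t|\sum_{l>i}a_{t,l}|\le\frac12$ for large $s$ and small $\eta$.

For $t\in[s,2s]$, iterate this recursion $\lfloor k/4J\rfloor$ times. This expresses $Y_t$ through the last two terms at times $t-i\ell$, with deterministic coefficients $g_{t,i}$ satisfying $\sum_i\sup_t|g_{t,i}|\le2$. The remainder has $L^1$ norm $O(2^{-k/4J})$.

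Next sum over $t$. For fixed $i$, $l$ and a fixed residue of $t/\ell$ modulo $J$, the terms $e_{t-i\ell,l}$ are martingale differences. Doob's inequality gives
$$\mathbb E\max_{t\in[s,2s],\ \ell\mid t}|X_t-X_s|\lesssim J^2k^{1/2}s^{4\epsilon}k^{-3/4}+ks^{-2\alpha}+k2^{-k/4J}\lesssim s^{-\alpha/5}.\tag{15}$$
Here and below, times beyond the horizon are omitted.

To reach the times between multiples of $\ell$, let $\ell_i$ be the smallest power of two not below $\max\{1,s^{1-\alpha(5/4)^i}\}$. Then $\ell_0=\ell$, and $\ell_I=1$ for some $I$ that depends only on $\alpha$. For $t\in[s,2s]$ let $t_i$ be the largest multiple of $\ell_i$ not exceeding $t$. A cut at $t_i$ gives
$$\chi_{t_{i+1}}\le(1+\eta)\chi_{t_i}+e,$$
where $e$ is a variable of the form treated in Lemma 4, with $L\le\ell_i$.

At level $i$ there are $O(s/\ell_{i+1})=O((s/\ell_i)^{5/4})$ such variables. Hence
$$\mathbb E\max e^2\lesssim s^{5\epsilon}(\ell_i/s)^{1/4}\lesssim s^{-\alpha/5}.$$
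Combine this with (15), and sum over the scales $s\ge s_1$. For $t\le s_1$ use $\chi_t\le(1+2\eta)^{s_1}$. The result is
$$\mathbb E(M-1)_+\le(1+2\eta)^{s_1+I+1}\big(1+Cs_1^{-\alpha/10}\big)-1 .$$
Choosing first $s_1$ large and then $\eta$ small makes this at most $\eta_0/2$. This improves the second half of (8).

**Proposition.** If $n>2$ and $N$ is large, every schedule that obeys (7) satisfies (8) for all $T$. Consequently Lemmas 1–3 and (10)–(12) hold at all times.

*Proof.* Fix $T$ and replace $p_t$ by $\lambda p_t$, with $0<\lambda\le1$. Condition (7) is preserved by monotonicity. The quantities in (8) are continuous in $\lambda$. As $\lambda\to0$, bypasses have uniformly vanishing probability, so $\chi\to1$ and (8) holds. Whenever (8) holds, it holds with both bounds halved. By continuity it holds up to $\lambda=1$. ∎

### Scaling regimes

**Theorem 1.** Let $d>4-2\xi$ and $N\ge N_0(d,\xi,g)$. There is $p_c=1+O(1/N)$ with the following properties.

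(a) At $p=p_c$, for all $t\ge1$,
$$1\le m_t\le1+C/N,\qquad R_t\asymp t^{1/(2-\xi)},\qquad\theta_t\asymp1/t .$$

(b) For $0<p<p_c$,
$$(p/p_c)^t\le m_t\le(1+C/N)\,(p/p_c)^{(1-C/N)t},\qquad\sum_{t\ge0}m_t\asymp(p_c-p)^{-1}.$$

(c) For $p_c\le p\le2$, the survival probability satisfies $\theta_\infty\asymp p-p_c$.

*Proof.* **Critical point.** Define $p_c=\sup\{p\le2:\ m_t\le3/2\text{ for all }t\}$. Since $m_t\le p^t$, we have $p_c\ge1$. By continuity in $p$, (7) holds for all $p\le p_c$.

Then (12) gives $m_t^2\le(1+C/N)m_{2t}$, so $\sup_tm_t\le1+C/N$. Taking $t=1$ gives $p_c\le1+C/N$. Suppose that $m_{t_1}(p_c)<1$ for some $t_1$. For slightly larger $p$ we would still have $m_{t_1}<1$, and $m_t\le3/2$ for $t\le t_1$. Submultiplicativity would then give $m_t\le3/2$ for all $t$, contradicting the definition of $p_c$. So $m_t(p_c)\ge1$.

**Absorbing phase.** By Russo's formula, $p_j\,\partial m_t/\partial p_j$ is the mean number of hosts at time $t$ for which a bond of step $j$ is pivotal. A pivotal bond lies on the spine. The spine bond of step $j$ is pivotal unless there is a loop $(i,i')$ with $i<j\le i'$. Under (7), the bound (11) therefore gives
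$$1-\frac CN\le\frac{\partial\log m_t}{\partial\log p_j}\le1\qquad(j\le t).\tag{16}$$
The upper bound holds for every schedule, and also for $m_{i,t}$. Integrating (16) from $p$ to $p_c$ proves (b).

**Radius.** The upper bound is Lemma 2. For the lower bound let $P(t,x)=\mathcal T_t\mathbf 1_{\rho\le xt}(0)$, where $1/t\le x\le1/4$, and put $t'=\lceil t/2\rceil$.

If $x^2t'<1$, then (10) gives $P(t,x)\lesssim x^{a-2\epsilon}$. Otherwise cut at $t'$, and distinguish whether $\rho\le x^2t'$ at that time. By (10),
$$P(t,x)\le2P(t',x^2)+Cx^{a-2\epsilon}.$$
Iteration gives $P(t,x)\lesssim x$. Fix $x$ so small that $P\le1/4$. By Cauchy–Schwarz, for large $t$ a ball of radius $ct^{1/z}$ carries mean mass at most $1/2$ of $\tau_t(0,\cdot)$. The total mean mass is $1$, so $R_t\gtrsim t^{1/z}$.

**Lower bounds on survival.** Fix the flow and reveal $A_1,A_2,\dots$ in turn. Adding a host $x$ to $A_j$ raises the conditional mean of $|A_t|$ by at most $(m_t/m_j)\chi_{j,t}(x)$. Apply the Poincaré inequality at each step, average over the flow, and use Lemma 1. Under (7) this gives
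$$\mathbb E|A_t|^2\le2m_t^2\sum_{j=0}^t\frac1{m_j},\qquad\text{hence}\qquad\theta_t\ge\Big(2\sum_{j=0}^t\frac1{m_j}\Big)^{-1}.\tag{17}$$
At $p_c$ we obtain $\theta_t\gtrsim1/t$.

For $p_c<p\le2$, let $t_0=\lceil\kappa/\log(p/p_c)\rceil$ and consider the schedules
$$p_t=p_c\exp\frac{\lambda\kappa}{t+t_0}\le p,\qquad0\le\lambda\le1 .$$
They satisfy (7), by the upper bound in (16). Integrating the lower bound in (16) over $\lambda$ gives, at $\lambda=1$,
$$m_t\gtrsim(1+t/t_0)^{\kappa(1-C/N)}.$$
For large $N$ the exponent exceeds $1+c_0/2$. So (17) and monotonicity give $\theta_\infty(p)\gtrsim1/t_0\gtrsim p-p_c$.

**Upper bounds on survival.** Let $\mathcal C$ be the set of all reached hosts. Explore it one host at a time, generation by generation. The newly found children of a host $x$ form a Poisson process with intensity
$$N\big(1-e^{-pK(x,y)/N}\big)e^{-p\Sigma(y)}.$$
Here $N\Sigma(y)$ is the sum of $K(x',y)$ over the previously explored hosts $x'$ of the same generation.

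For $1/2\le p<p_c$, the relative entropy of one such step with respect to its law at $p_c$ is at most
$$C(p_c-p)^2\int K(1+\Sigma)^2e^{-\Sigma/2}dy\lesssim(p_c-p)^2.$$
The squared Hellinger distance is at most the relative entropy. Therefore
$$\mathbb P_{p_c}(|\mathcal C|\ge l)\le2\,\mathbb P_p(|\mathcal C|\ge l)+C(p_c-p)^2\,\mathbb E_p|\mathcal C| .$$
Taking $p=p_c-l^{-1/2}$ and using (b) gives $\mathbb P_{p_c}(|\mathcal C|\ge l)\lesssim l^{-1/2}$.

Suppose that $A_{3t}\ne\emptyset$ and $|\mathcal C|<\delta t^2$. Then $0<|A_j|\le\delta t$ for some $j\in[t,2t]$. The Markov property at the first such $j$ gives
$$3t\,\theta_{3t}\le C\delta^{-1/2}+3\delta\,(t\theta_t)^2 .$$
With $\delta=1/(6B)$ and $B$ large, $t\theta_t\le B$ implies $3t\theta_{3t}\le B$. Hence $\theta_t(p_c)\lesssim1/t$.

Finally, for $p>p_c$ keep each bond with probability $p_c/p$. This shows $\theta_t(p)\le(p/p_c)^t\theta_t(p_c)$. Choosing $t\asymp(p-p_c)^{-1}$ completes (c). ∎

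**Theorem 2.** Let $d<4-2\xi$. For no $p$ and $N$ can all three of the following hold: $\inf_tm_t>0$, $R_t=O(t^{1/(2-\xi)})$, and $\theta_t=O(1/t)$.

*Proof.* A host added at $(2t,y)$ is reached only if two events occur: $A_{t-1}\ne\emptyset$, and this host is reached from some host at time $t$. These events are independent.

The second has probability $\theta_t$. Indeed, the reversed flow has the law of the forward flow [18] and preserves Poisson processes, and $q$ is symmetric. Recording each host at its position after advection then turns the backward exploration into the forward one.

At least half of $m_{2t}$ comes from $|y|\le\sqrt2R_{2t}$. Thus
$$m_{2t}\lesssim NR_{2t}^d\,\theta_{t-1}\theta_t .$$
Under the last two assumptions the right side is $O(t^{n-2})$. This tends to zero, contradicting the first assumption. ∎

## 4 Conclusion

We have proved that a short-range DP process in a Kraichnan flow has, for $d>4-2\xi$, the exponents
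$$\beta=\gamma=\nu_\parallel=1,\qquad z=2-\xi,$$
a critical survival probability of order $1/t$, and a mean critical population of order one. Through the relations $m_t\sim t^{(d-2\Delta_\psi)/\Delta_\omega}$, $R_t\sim t^{1/\Delta_\omega}$ and $\nu_\parallel=\Delta_\omega/\Delta_\tau$, these are the three critical dimensions predicted for FPIII in [5–7].

The theorem covers $\xi>1/2$ in three dimensions and $\xi>1$ in two. At $\xi=4/3$ the critical cluster obeys Richardson's law $R_t^2\asymp t^3$. By Theorem 2, the line $d=4-2\xi$, which separates FPIII from the mixed fixed point in the two-loop diagram of [6], is the exact limit of this regime.

Theorem 1 requires a large, fixed density $N$. It does not treat the line $d=4-2\xi$ itself. The exponents of the two regimes with a nonzero DP charge are also outside its scope.

## Appendix A: Two-replica calculation

This appendix proves Lemma 3.

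**A supersolution.** Let $\mathcal DG=-aG-(x+n)G'-xG''$. Then $\mathcal De^{-x}=(n-a)e^{-x}>0$. For $H=x^{-\epsilon}(1+x)^{\epsilon-b}$,
$$\mathcal DH\sim\epsilon(n-1-\epsilon)H/x\quad(x\to0),\qquad\mathcal DH\sim(b-a)H\quad(x\to\infty).$$
Hence $\mathcal DG\ge c(1+1/x)G$ if $c_G$ is small. Equivalently,
$$(\partial_t-\rho\partial_\rho^2-n\partial_\rho)V\ge c\,(t^{-1}+\rho^{-1})V\qquad(\rho>1).\tag{A1}$$
Also, $G$ is decreasing, $G\asymp H$, and $|x^jG^{(j)}|\lesssim G$ for $j\le3$.

**A short step.** Write $\langle f\rangle=\mathcal T_hf(r)$, where $h\le\rho$. The final separation is $r'=r+\Delta$, with
$$\Delta=(\phi_{0,h}(r)-r)+\omega'-\omega .$$
Here $\omega$ and $\omega'$ are the displacements of the two replicas from the fluid particles at which they started. For $j\le Q/2$, Lemmas 1 and 2, (4) and Hölder's inequality give
$$\langle|\omega|^j+|\omega'|^j\rangle\lesssim|r|^j(h/\rho)^{j/z},\qquad\langle|\Delta|^j\rangle\lesssim|r|^j(h/\rho)^{j/2}.\tag{A2}$$

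Now let $h\le\delta\rho$ and $\rho\ge1/\delta$, with $\delta\to0$. The masses of the two replicas are $1+O(\eta_1)$ in $L^4$. The increment $\phi_{0,h}(r)-r$ has mean zero, and each one-replica mean displacement vanishes by isotropy. Terms of second order that contain $\omega$ or $\omega'$ are $O(\delta^{1/2+1/z})|r|^2=o(\delta)|r|^2$. Therefore
$$\langle1\rangle=1+O(\eta_1),\qquad\langle\Delta\rangle=O(\eta_1)|r|,\qquad\langle\Delta_i\Delta_j\rangle=2hD^\infty_{ij}(r)+(o(\delta)+O(\eta_1))|r|^2 .\tag{A3}$$

**Induction.** Put $s_0=\lceil C'\delta^{-2/z}\rceil$ and $C_2=C''s_0^a$, where the large constants $C',C''$ do not depend on $\delta$. We prove $\mathcal T_sV_{U-s}(r)\le C_2V_U(r)$ for all $s<U$ by induction on $U$.

If $\mathcal T_hV_{U-h}(r)\le V_U(r)$ for some $1\le h\le s$, the claim at $r$ follows from $\mathcal T_s\le\mathcal T_h\mathcal T_{s-h}$ and the induction hypothesis. The step $h$ may depend on $r$.

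*Case 1: $U\le2s_0$.* We have $\sup V_{U-s}\lesssim1$. If $\rho\le U$, then $V_U(r)\gtrsim U^{-a}$.

If $\rho>U$, then $V_{U-s}(r')\lesssim V_U(r)$ on $|\Delta|\le|r|/2$. By (A2), the complement has mass $\lesssim(U/\rho)^b\lesssim U^aV_U(r)$. In both situations the ratio is $O(U^a)\le C_2$.

*Case 2: $U>2s_0$ and $\rho<1/\delta$.* If $s<s_0$, then $\mathcal T_sV_{U-s}\lesssim U^{\epsilon-a}\lesssim\delta^{-\epsilon}V_U(r)$, which suffices.

Otherwise take the step $h=s_0$. For small $\eta$, the kernel $\tau_{s_0}$ is at most twice the product $K_1\cdots K_{s_0}$. The flow preserves $L^2$ norms. For a probability density $f$ with $\|f\|_{L^2}\le\|q\|_{L^2}$, the Fourier bounds $|\hat f|\le1$ and $|\hat q|^2\le1-c\min(1,k^2)$ give Nash's inequality
$$\|q*f\|_{L^2}^2\le\|f\|_{L^2}^2-c\|f\|_{L^2}^{2+4/d}.$$
So the product kernel has squared $L^2$ norm $O(s_0^{-d/2})$. By Cauchy–Schwarz, the density of $r'$ obeys the same bound. Since $V_{U-s_0}(r')\lesssim U^{\epsilon-a}|r'|^{-z\epsilon}$, we get
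$$\mathcal T_{s_0}V_{U-s_0}(r)\lesssim U^{\epsilon-a}s_0^{-z\epsilon/2}.$$
On the other hand $V_U(r)\gtrsim U^{\epsilon-a}\delta^\epsilon$. The step is admissible for large $C'$.

*Case 3: $U>2s_0$ and $\rho\ge1/\delta$.* Let $h=\lfloor\delta\min(\rho,U)\rfloor\ge1$ and $h'=\min(h,s)$. Split $\mathcal T_{h'}V_{U-h'}(r)$ into three regions.

- On $|\Delta|\le|r|/2$, Taylor expansion with (3) and (A1)–(A3) gives at most
$$\Big[1-\frac{ch'}{\min(\rho,U)}+o(\delta)+O(\eta_1)\Big]V_U(r).$$
- On $|\Delta|>|r|/2$ with $\rho(r')>h$, we have $V_{U-h'}(r')\lesssim(\rho/h)^bV_U(r)$. This region has mass $O((h/\rho)^{b+2})$ by (A2), so it contributes $O(\delta^2)V_U(r)$.
- On $\rho(r')\le h$, we have $V_{U-h'}(r')\lesssim(h/U)^{a-\epsilon}V_h(r')$. Since $h+h'<U$, the induction hypothesis bounds the contribution by
$$CC_2(h/U)^{a-\epsilon}V_{h+h'}(r)\lesssim C_2\Big(\frac h\rho+\frac hU\Big)^{b-\epsilon}V_U(r)\lesssim\delta^{2}V_U(r).$$
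The last step uses $C_2\lesssim\delta^{-2a/z}$ and $b=2a/z+3$.

Choose $\delta$ small, and then $\eta_1$ small. If $h'=h$, the total is at most $V_U(r)$, so the step is admissible. If $h'=s$, the total is at most $2V_U(r)$. This completes the induction. ∎

## Appendix B: Decorrelation of the growth rate

This appendix proves Lemma 4. Put $R=(Ls^\epsilon)^{1/z}$. We show that
$$|\mathrm{Cov}(F(0),F(r))|\lesssim s^{2\epsilon}\min\{1,(R/|r|)^{3z/2}\}+s^{-3}.\tag{B1}$$
The expectation in Lemma 4 is $\mathcal T_t$ applied to this covariance and evaluated at $0$. Summing (10) over dyadic shells, with $a>3/2$, turns (B1) into the bound $s^{3\epsilon}(R^z/s)^{3/2}+s^{-3}$. This proves the lemma.

**Localization.** Lemma 1 and Minkowski's inequality give $\|F\|_4\le2^{J+1}\lesssim s^\epsilon$. This proves (B1) for $|r|\lesssim R$.

Define $F_R$ like $F(0)$, with the same normalization, after deleting every bond whose source host leaves the ball $B_R$ during that step. Then $F_R$ is rotation invariant and depends only on the field $w$ in $B_R$. A union bound over the time of a deleted bond, together with (4) and (9), gives
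$$\mathbb E(F-F_R)\lesssim L\,C_3^J(L^{1/z}/R)^Q\lesssim s^{-12}.$$
Interpolation with the $L^4$ bound gives $\|F-F_R\|_2\lesssim s^{-4+\epsilon}$. It is therefore enough to treat $F_R$.

**Correlation of distant balls.** The field $w$ is a cylindrical Brownian motion on the Hilbert space $\mathcal H$ of solenoidal fields modulo constants, with
$$\|h\|^2=\mathrm{const}\int|\hat h|^2k^{d+\xi}(1+k^2)^3d^dk .$$
The translations $\Theta_y$ are unitary on $\mathcal H$. Let $\nu$ be a finite combination of vector point masses in $B_R$ with total mass zero, and let $h_\nu\in\mathcal H$ represent the functional $h\mapsto\int h\cdot d\nu$. Let $\Pi$ project onto the closed span $\mathcal H_R$ of the $h_\nu$, and put $\Gamma(y)=\Pi\Theta_y^*\Pi$. We claim that
$$\|\Gamma(y)\|+|y|\,\|\nabla\Gamma(y)\|\lesssim(R/|y|)^z\qquad(|y|\ge8R).\tag{B2}$$

Let $f$ be smooth and solenoidal on $B_{2R}$, with $f(0)=0$. Then $f_i=\partial_jA_{ij}$, where
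$$A_{ij}(x)=\int_0^1t^{d-2}\,[f_i(tx)x_j-f_j(tx)x_i]\,dt .$$
Multiplying the antisymmetric field $A$ by a smooth cutoff at scale $R$ extends $f|_{B_R}$ to an element of $\mathcal H$. Rescaling its norm gives, for some fixed $j_0$,
$$\Big|\int f\cdot d\nu\Big|\lesssim\|h_\nu\|\,R^{-\xi/2}\max_{1\le j\le j_0}R^j\sup_{B_{2R}}|\nabla^jf| .$$
Apply this in each variable of
$$\langle h_\nu,\Gamma(y)h_{\nu'}\rangle=-\iint\nu(dx)\cdot D(x-x'-y)\,\nu'(dx').$$
By (2), the result is $O(R^{2-\xi}|y|^{\xi-2})\|h_\nu\|\|h_{\nu'}\|$. A derivative in $y$ gains a factor $1/|y|$. This proves (B2).

**Absence of linear response.** By martingale representation,
$$F_R=\mathbb EF_R+\int_0^L\langle f_t(w),dw_t\rangle,\qquad f_t\in\mathcal H_R .$$
Since $F_R$ is invariant under $O(d)$, so is the field $\mathbb Ef_t$ for almost every $t$. An invariant field is radial, and a continuous radial field with zero divergence vanishes. Hence
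$$\mathbb Ef_t=0.\tag{B3}$$

Let $u=(R/|r|)^z$ be small, and put $Y_t=\phi_{0,t}(r)$. The field seen from this trajectory is $\int\Theta_{Y_t}dw_t$. Let $\sigma$ be the first time that $|Y_t-r|=u^{1/2}|r|$. By (4), $\mathbb P(\sigma\le L)\lesssim_js^{-j\epsilon/2}$ for every $j$.

We may therefore replace that field by $w'=\int\Theta_{Y_{t\wedge\sigma}}dw_t$, at a cost $O(s^{-3})$ in the covariance. The field $w'$ is again a copy of $w$. With $\Gamma_t=\Gamma(Y_{t\wedge\sigma})$, the Itô isometry gives
$$\mathrm{Cov}(F_R(w),F_R(w'))=\int_0^L\mathbb E\langle f_t(w),\Gamma_tf_t(w')\rangle\,dt.\tag{B4}$$
By (B2), $\|\Gamma_t\|\lesssim u$ and $\|\Gamma_t-\Gamma(r)\|\lesssim u^{3/2}$ hold deterministically.

The same isometry, applied componentwise, shows that any centered $\mathcal H_R$-valued functionals $\Phi,\Phi'$ of the field in $B_R$ satisfy
$$|\mathbb E\langle\Phi(w),\Phi'(w')\rangle|\lesssim u\,\|\Phi\|_2\|\Phi'\|_2 .$$
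By (B3) we may take $\Phi=f_t$ and $\Phi'=\Gamma(r)f_t$. Writing $\Gamma_t=\Gamma(r)+(\Gamma_t-\Gamma(r))$ in (B4), we conclude that
$$|\mathrm{Cov}(F_R(w),F_R(w'))|\lesssim(u^2+u^{3/2})\int_0^L\mathbb E\|f_t\|^2dt\lesssim u^{3/2}s^{2\epsilon}.$$
This proves (B1). ∎

## References

1. H. Hinrichsen, Adv. Phys. **49**, 815 (2000).
2. H. K. Janssen, U. C. Täuber, Ann. Phys. **315**, 147 (2005).
3. L. Ts. Adzhemyan, M. Hnatič, E. V. Ivanova, M. V. Kompaniets, T. Lučivjanský, L. Mižišin, arXiv:2306.17057.
4. G. Falkovich, K. Gawędzki, M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).
5. N. V. Antonov, V. I. Iglovikov, A. S. Kapustin, J. Phys. A **42**, 135001 (2009); arXiv:0808.0076.
6. Š. Birnšteinová, M. Hnatič, T. Lučivjanský, L. Mižišin, V. Škultéty, arXiv:1905.01237.
7. G. Kalagov, M. Kecer, arXiv:2612.46227.
8. B. G. Nguyen, W.-S. Yang, Ann. Probab. **21**, 1809 (1993).
9. R. van der Hofstad, G. Slade, Ann. Inst. H. Poincaré Probab. Stat. **39**, 413 (2003).
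10. L.-C. Chen, A. Sakai, Probab. Theory Relat. Fields **142**, 151 (2008).
11. D. Brydges, T. Spencer, Commun. Math. Phys. **97**, 125 (1985).
12. M. Aizenman, C. M. Newman, J. Stat. Phys. **36**, 107 (1984).
13. S. Junk, arXiv:2105.03107.
14. V. Dewan, S. Muirhead, arXiv:2111.09031.
15. T. Hutchcroft, arXiv:2106.06400.
16. G. Kozma, A. Nachmias, Invent. Math. **178**, 635 (2009).
17. A. Sakai, J. Stat. Phys. **106**, 201 (2002).
18. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press (1990).
19. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).
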